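\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[normalem]{ulem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem1}{Theorem 1}
\newtheorem*{theorem2}{Theorem 2}
\newtheorem*{theorem3}{Theorem 3}
\newtheorem*{theorem4}{Theorem 4}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\noindent{\Large\textbf{On the nilpotency class of dp-minimal groups}}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract:} We bound the virtual nilpotency class of an arbitrary dp-minimal group $G$. If $G$ has infinite exponent, then it is nilpotent-by-finite of class at most $2$. Otherwise the exponent of $G^{00}$ is a prime power $p^k$, and $G$ is nilpotent-by-finite of class at most $p^k-1$. We then show that these bounds are attained in infinite exponent, in every prime exponent, and in exponent $4$. In particular there is no absolute bound on the class. We also construct dp-minimal groups that are not metabelian-by-finite. All of the examples are interpretable in algebraically closed valued fields.

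\bigskip

\noindent\textbf{Notation:} We work in a monster model $\mathfrak{C}$ of a complete theory $T$, and identify type-definable sets with their sets of $\mathfrak{C}$-points. `Invariant' means invariant over some small model, and `bounded' means of small cardinality. The letter $M$ denotes a small model, taken large enough that the objects fixed so far are defined or invariant over it.

In a group $H$ we write $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$. Commutators and Lie brackets are left-normed, and $[a,{}_m\,b]$ means $[a,b,\dots,b]$ with $m$ copies of $b$. Unlike in \cite{stonestrom}, $[A,B]$ and $[a,B]$ denote the \uline{subgroups generated by} the relevant commutators. The lower central series is $H=\gamma_1(H)\geqslant\gamma_2(H)=H'\geqslant\cdots$, and $H^m$ is the subgroup generated by the $m$-th powers. We call $H$ `nilpotent-by-finite of class at most $c$' if some subgroup of finite index is nilpotent of class at most $c$.

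\section{Introduction}
Dp-minimality is a notion of one-dimensionality for NIP structures, and one might expect a dp-minimal group to be close to abelian. Simon showed that such a group is abelian-by-(finite exponent) \cite{simon_ordered}, while an example of Simonetta shows that it need not be abelian-by-finite \cite{simonetta_example}. Whether it must be nilpotent-by-finite was asked in \cite{chernikov_pillay_simon} and \cite{kaplan_levi_simon}. Simonetta had proved this for C-minimal valued groups \cite{simonetta_nilpotent}. Stonestrom proved it when the group has a distal f-generic type \cite{stonestrom}. He obtained class at most $2$ when the exponent is moreover infinite, and also for any dp-minimal group having a principal bi-f-generic type with non-torsion realizations. Building on this, Wagner gave a positive answer in general in the preprint \cite{wagner}; a joint paper of Alouf, Stonestrom and Wagner on the generically stable case is announced in \cite{stonestrom}.

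Here we ask how large the class can be. Let $G$ be a dp-minimal group. The first result removes the hypotheses on f-generic types from both of Stonestrom's class $2$ theorems.

\begin{theorem1}
If $G$ has infinite exponent, then $G$ is nilpotent-by-finite of class at most $2$.
\end{theorem1}

Our main result treats all of the remaining groups.

\begin{theorem2}
If $G$ has finite exponent, then the exponent of $G^{00}$ is a prime power $p^k$, and $G$ is nilpotent-by-finite of class at most $p^k-1$. Moreover, $\gamma_{p^r}(G^{00})$ has exponent dividing $p^{k-r}$ for each $r\leqslant k$.
\end{theorem2}

Both are contained in Theorem \ref{main}. No bound in finite exponent is stated in \cite{stonestrom} or \cite{wagner}. The one implicit in \cite{stonestrom} is the class of the largest finite $2$-generator group of the given exponent. In exponent $7$ that is $28$ \cite{obrien_vaughan-lee}, while Theorem 2 gives $6$, which is the true value:

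\begin{theorem3}
If $m$ is a prime or $m=4$, there is a dp-minimal group of exponent $m$ all of whose finite-index subgroups have class exactly $m-1$. There is also a dp-minimal group of infinite exponent all of whose finite-index subgroups have class exactly $2$.
\end{theorem3}

So Theorem 1 does not extend to all dp-minimal groups, even with $2$ replaced by a larger constant. The groups in Theorem 3 are metabelian, but this too fails in general:

\begin{theorem4}
For each prime $p\geqslant 5$ there is a dp-minimal group of exponent $p$ that is not metabelian-by-finite.
\end{theorem4}

Theorems 3 and 4 are proved in Section \ref{examples section}, by groups which have distal f-generic types. Two questions remain open. I do not know whether $p^k-1$ is optimal when $k\geqslant 2$ and $p^k\neq 4$; among groups of exponent dividing $p^k$ the examples here only reach class $\max\{p,3\}$. Nor do I know whether the derived length of $G^{00}$ has an absolute bound.

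As in \cite{stonestrom}, we prove the upper bounds for type-definable dp-minimal subgroups of NIP groups. The main new ingredient is Lemma \ref{density}, which says that a polynomial identity holding on the values of a polynomial map holds on the whole group that those values generate. In Section \ref{quotients section} we apply it to the power maps in the Zassenhaus Lie algebra, and so bound the class of every nilpotent quotient of $G^{00}$. In Section \ref{gs section} we use these bounds to prove that $G^{00}$ is nilpotent in the generically stable case. Thus we rely on \cite{stonestrom} for the distal case, but do not assume the result of \cite{wagner}.

\section{Preliminaries}
\subsection{Groups}
\subsubsection{Polynomial maps}
Let $f$ be a map from a group $X$ to an abelian group $Y$. For $a\in X$ put $\Delta_af(x)=f(ax)-f(x)$. We call $f$ `polynomial of degree at most $e$' if $\Delta_{a_0}\cdots\Delta_{a_e}f=0$ for all $a_0,\dots,a_e\in X$. We use two standard properties. First, a composite of polynomial maps between abelian groups is polynomial. Second, if $X$ is abelian and $f$ has degree exactly $e\geqslant 1$, then $\Delta_{a_1}\cdots\Delta_{a_e}f$ is a constant $\beta(a_1,\dots,a_e)$, and $\beta$ is a non-zero map which is additive in each variable.

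\subsubsection{The Zassenhaus filtration}
Fix a prime $p$ and a group $H$, and put
$$D_m=D_m(H)=\prod_{ip^j\geqslant m}\gamma_i(H)^{p^j},\qquad L_m=D_m/D_{m+1}.$$
For the following see \cite{lazard}, or Chapters 11 and 12 of \cite{ddms}.

\begin{fact}\label{restricted}
Commutators and $p$-th powers induce maps $[\cdot,\cdot]:L_l\times L_m\to L_{l+m}$ and $(\cdot)^{[p]}:L_m\to L_{pm}$ which make $\bigoplus_mL_m$ a restricted Lie algebra over $\F_p$. In particular $[y,z^{[p]}]=[y,{}_p\,z]$, and
$$(y+z)^{[p]}=y^{[p]}+z^{[p]}+\sum_{i=1}^{p-1}s_i(y,z),$$
where $s_i$ is a Lie polynomial of degree $i$ in $y$ and $p-i$ in $z$, and $s_1(y,z)=[y,{}_{p-1}\,z]$.
\end{fact}

The displayed formula shows that $z\mapsto z^{[p]}$ is a polynomial map $L_m\to L_{pm}$. We write $z^{[p^r]}$ for its $r$-th iterate. We also need the Hall--Petrescu formula in the following form; see Section III.9 of \cite{huppert}.

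\begin{fact}\label{hall_petrescu}
If $S=\langle u,w\rangle$, then $(uw)^{p^j}\equiv u^{p^j}w^{p^j}$ modulo $\gamma_2(S)^{p^j}\prod_{s=1}^{j}\gamma_{p^s}(S)^{p^{j-s}}$.
\end{fact}

The next lemma is of a well-known kind (compare \cite{shalev}); we prove the version that we need.

\begin{lemma}\label{gap}
Suppose $H$ is nilpotent of exponent dividing $p^k$. If $L_{p^k}=0$, then $D_{p^k}=1$.
\end{lemma}
\begin{proof}
It suffices to show that $D_{p^k+1}\leqslant[D_{p^k},H]$, since then $D_{p^k}=[D_{p^k},H]$ and $H$ is nilpotent. So factor out $[D_{p^k},H]$, making $D_{p^k}$ central. Writing $\gamma_i=\gamma_i(H)$, we show by downward induction on $i$ that $\gamma_i^{p^j}=1$ whenever $ip^j>p^k$.

This is clear if $i$ is large or if $j\geqslant k$. If $j<k$ then $i>p^{k-j}$, so $i\geqslant 2$ and $(i-1)p^j\geqslant p^k$. Let $u\in\gamma_{i-1}$, $w\in\gamma_i$ and $S=\langle u,w\rangle$. For $m\geqslant 2$ we have $\gamma_m(S)\leqslant\gamma_{m(i-1)+1}$, and $m(i-1)+1>i$. Both $(2i-1)p^j$ and $(p^s(i-1)+1)p^{j-s}$ exceed $p^k$, so by induction the error terms in Fact \ref{hall_petrescu} vanish, and
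$$(uw)^{p^j}=u^{p^j}w^{p^j}.$$
In particular the $p^j$-th power map is a homomorphism on $\gamma_i$. Now take $w=[u,h]$ with $h\in H$. As $u^{p^j}\in D_{p^k}$ is central, $(uw)^{p^j}=(u^{p^j})^h=u^{p^j}$, and so $w^{p^j}=1$. Such elements $w$ generate $\gamma_i$, so $\gamma_i^{p^j}=1$.
\end{proof}

\subsection{Model theory}
From here until the end of Section \ref{general section}, \uline{$T$ is NIP and $G$ is a type-definable dp-minimal subgroup of a definable group $\tilde G$}. As usual $G^{00}$ is the smallest type-definable subgroup of bounded index in $G$.

\subsubsection{Dp-minimal groups}
We use dp-minimality in the following form, due to Kaplan, Onshuus and Usvyatsov \cite{kou}; see also Proposition 4.17 of \cite{simon_book}.

\begin{fact}\label{all_but_one}
If $I_0,\dots,I_e$ are infinite sequences, mutually indiscernible over $M$, and $a\in G$, then for some $l\leqslant e$ the sequences $(I_j)_{j\neq l}$ are mutually indiscernible over $(M,a)$.
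\end{fact}

Parts (1)--(4) of the next fact are in Section 2.2 of \cite{stonestrom}; (1) rests on \cite{stonestrom_fgen}, and (2)--(4) go back to Simon \cite{simon_ordered,simon_book}. Part (5) is Theorem 3 of \cite{stonestrom}, and (6) follows from Section 3.1 there.

\begin{fact}\label{basic}
\begin{enumerate}
\item There is an invariant global type $q$, concentrated on $G^{00}$, which is fixed by left and right translation by $G^{00}$.
\item If $A,B\leqslant G$ are invariant, then $A\cap B$ has bounded index in $A$ or in $B$.
\item There is $n>0$ such that, for all $a,b\in G$, either $[a^n,b]=1$ or $[a,b^n]=1$. In particular $G^n$ is abelian.
\item The type $q$ is either distal or generically stable.
\item If $q$ is distal, then $G$ is nilpotent-by-finite.
\item If $G^{00}$ is nilpotent of class at most $c$, then some definable subgroup of $\tilde G$, nilpotent of class at most $c$, meets $G$ in a subgroup of finite index.
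\end{enumerate}
\end{fact}

\uline{We fix $q$ and $n$ as in Fact \ref{basic}.} The type $q$ is f-generic. Distality enters only through (4) and (5), so we do not recall its definition.

By a `section' we mean a quotient $A/B$ with $B\trianglelefteq A\leqslant G$ both invariant. Subsets of sections, and maps between sections, are called invariant if they, or their graphs, have invariant preimages. An invariant subgroup of $G$ is `connected' if it has no proper invariant subgroup of bounded index.

\begin{lemma}\label{connected}
\begin{enumerate}
\item Let $K\leqslant G$ be type-definable, and let $s$ be an invariant global type on $K$ fixed by left translation by $K$. Then every element of $K$ has the form $ab^{-1}$ with $a,b\models s|_M$, and $K$ is connected. In particular $G^{00}$ is connected.
\item If $K\leqslant G$ is connected and $A\leqslant G$ is invariant, then either $K\leqslant A$, or $A\cap K$ has bounded index in $A$. In particular the connected subgroups form a chain.
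\item Suppose $G$ is connected and $S$ is a section. The images of the invariant homomorphisms $G\to S$ form a chain, and each of them is trivial or unbounded.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Given $h\in K$, take $b\models s|_{(M,h)}$ and $a=hb$. If $K_0\leqslant K$ is $M$-invariant of bounded index, then $xy^{-1}\in K_0$ is a bounded $M$-invariant equivalence relation. It therefore holds between elements with the same type over $M$, so $h\in K_0$.

(2) This is immediate from Fact \ref{basic}(2).

(3) Let $f,f':G\to S$ be invariant homomorphisms. By Fact \ref{basic}(2) we may suppose that $f(G)\cap f'(G)$ has bounded index in $f(G)$. Its preimage under $f$ is then $G$, so $f(G)\leqslant f'(G)$. Likewise, if $f(G)$ is bounded then $\ker f=G$.
\end{proof}

\subsubsection{Generically stable types}
A global type is generically stable if it is both definable over and finitely satisfiable in some small model. For the following see Section 2.2 of \cite{simon_book}.

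\begin{fact}\label{gs}
Let $r$ be generically stable and $M$-invariant, and let $B\supseteq M$ be small.
\begin{enumerate}
\item The type $r$ is definable over $M$, and its pushforwards under definable maps are generically stable.
\item $r(x)\otimes s(y)=s(y)\otimes r(x)$ for every invariant type $s$. In particular, if $(a,b)\models r^{\otimes 2}|_M$, then some automorphism over $M$ exchanges $a$ and $b$.
\item If an infinite Morley sequence of $r$ over $M$ is indiscernible over $B$, then its terms realize $r|_B$.
\item The only $B$-invariant global extension of $r|_B$ is $r$.
\end{enumerate}
\end{fact}

\section{Nilpotent quotients}\label{quotients section}
In this section \uline{assume that $G=G^{00}$}. We bound the class of the nilpotent quotients of $G$, without yet knowing that $G$ is nilpotent.

\subsection{Infinite exponent}
\begin{proposition}\label{class_3}
If $\gamma_3(G)\neq\gamma_4(G)$, then $G/G'$ has finite exponent.
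\end{proposition}
\begin{proof}
Let $H=G/\gamma_4(G)$ and $Z=Z(H)$. For $a,b\in H$, both $[a^n,b]$ and $[a,b^n]$ are congruent to $[a,b]^n$ modulo $\gamma_3(H)$, so by Fact \ref{basic}(3) all three lie in $\gamma_3(H)\leqslant Z$. Hence $[a,b,c]^n=[[a,b]^n,c]=1$ for all $c$, and $\gamma_3(H)$ has exponent dividing $n$. It follows that $[a^{n^2},b]=[a^n,b]^n=1$. Thus $H^{n^2}\leqslant Z$.

Suppose $Z\cap H'$ has bounded index in $H'$. Then every homomorphism $x\mapsto[x,b,c]$ on $H$ has bounded image, and so is trivial by Lemma \ref{connected}(3). This contradicts $\gamma_3(H)\neq 1$. So $Z\cap H'$ has bounded index in $Z$, by Fact \ref{basic}(2). Now the homomorphism $x\mapsto x^{n^2}H'$ has bounded image, and hence is trivial.
\end{proof}

\subsection{Values of polynomial maps}
\begin{lemma}\label{generic_vanishing}
Let $f(x_1,\dots,x_m)$ be a map from $G\times\dots\times G$ to an abelian group which is polynomial in each variable separately. If $f$ vanishes on all realizations of $q^{\otimes m}|_M$, then $f=0$.
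\end{lemma}
\begin{proof}
First let $m=1$, let $f$ have degree at most $e$, and fix $x\in G$. Take a Morley sequence $a_0,\dots,a_e$ of $q$ over $(M,x)$ and expand the identity $\Delta_{a_0}\cdots\Delta_{a_e}f(x)=0$. One term is $\pm f(x)$. In each other term, $f$ is evaluated at a product of $x$ with one or more distinct $a_i$. Such a product is a two-sided translate of the $a_i$ of largest index by elements over which that $a_i$ realizes $q$, so it realizes $q|_M$. Hence $f(x)=0$.

In general, the case $m=1$ shows that $f(a_1,\dots,a_{m-1},x)=0$ for every Morley sequence $a_1,\dots,a_{m-1}$ of $q$ over $M$ and every $x\in G$. Now fix $x$ and use induction.
\end{proof}

\begin{lemma}\label{density}
Let $A/B$ and $Y$ be abelian sections, written additively. Let $f:G\to A$ be an invariant map with $f(1)=1$ whose reduction $\bar f:G\to A/B$ is polynomial, and let $V$ be the subgroup generated by $\bar f(G)$. If an invariant polynomial map $g:V\to Y$ vanishes on $\bar f(G)$, then $g=0$.
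\end{lemma}
\begin{proof}
If $g$ is constant there is nothing to prove. Suppose it has degree exactly $e\geqslant 1$, and let $\beta(y_1,\dots,y_e)=\Delta_{y_1}\cdots\Delta_{y_e}g$. Let $I_0+\dots+I_e$ be a Morley sequence of $q$ over $M$, with $I_j=(a_{j,i})_{i\in\omega}$. The $I_j$ are mutually indiscernible over $M$. Put
$$b=f(a_{0,0})f(a_{1,0})\cdots f(a_{e,0})\in A,$$
and let $\bar b\in V$ be its reduction. By Fact \ref{all_but_one} there is $l$ such that $(I_j)_{j\neq l}$ are mutually indiscernible over $(M,b)$. The equation
$$g\Big(\bar b-\sum_{j\neq l}\bar f(a_{j,i_j})\Big)=0$$
holds when every $i_j$ is $0$, since the argument of $g$ is then $\bar f(a_{l,0})$. By mutual indiscernibility and invariance it holds for all choices of $i_j\in\{0,1\}$. Writing $y_j=\bar f(a_{j,0})-\bar f(a_{j,1})$, this says that $g$ vanishes at all $2^e$ points $\bar f(a_{l,0})+\sum_{j\neq l}i_jy_j$. The alternating sum of these values is $\beta((y_j)_{j\neq l})$, which is therefore $0$.

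By invariance, the map
$$(x_1,x_1',\dots,x_e,x_e')\mapsto\beta\big(\bar f(x_1)-\bar f(x_1'),\dots,\bar f(x_e)-\bar f(x_e')\big)$$
thus vanishes on every Morley sequence of $q$ over $M$ of length $2e$. It is polynomial in each variable, so it is identically zero by Lemma \ref{generic_vanishing}. Setting each $x_j'=1$, we see that $\beta$ vanishes whenever its arguments lie in $\bar f(G)$. As $\beta$ is additive in each variable, $\beta=0$, a contradiction.
\end{proof}

\subsection{Finite exponent}
Let $H$ be a quotient of $G$ by an invariant normal subgroup, let $p$ be a prime, and form the groups $D_m$ and $L_m$ of $H$. Each $L_m$ is an abelian section, $L_1$ is a quotient of $G$, and the Lie operations are invariant maps. Define
$$\Gamma_m=\mathrm{span}\{[x_1,\dots,x_m]:x_i\in L_1\}\leqslant L_m,\qquad V_r=\mathrm{span}\{x^{[p^r]}:x\in L_1\}\leqslant L_{p^r}.$$
Note that $\Gamma_m$ is the image of $\gamma_m(H)$ in $L_m$. Our aim is to show that $\Gamma_{p^r}\leqslant V_r$.

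\begin{lemma}\label{engel}
$\Gamma_{m+1}$ is spanned by the elements $[y,{}_m\,x]$ with $x,y\in L_1$.
\end{lemma}
\begin{proof}
Fix $x_1,\dots,x_m\in L_1$, and put $A_0=L_1$ and $A_i=[A_{i-1},x_i]$. It suffices to find $x\in L_1$ with $A_m\leqslant[L_1,{}_m\,x]$, and we may assume $A_m\neq 0$. For fixed $i$, the groups $[A_{i-1},x]$ with $x\in L_1$ are images of invariant homomorphisms $G\to L_{i+1}$. So they form a chain by Lemma \ref{connected}(3). Since $[A_{i-1},x+x']\leqslant[A_{i-1},x]+[A_{i-1},x']$, it follows that
$$S_i=\{x\in L_1:[A_{i-1},x]\subsetneq A_i\}$$
is a subgroup of $L_1$. It is invariant and omits $x_i$, so it has infinite index by connectedness of $G$. By Neumann's lemma \cite{neumann}, a group is not a finite union of subgroups of infinite index, so there is $x\in L_1$ outside $S_1\cup\dots\cup S_m$. By the chain property $[A_{i-1},x]\geqslant A_i$ for every $i$, and hence $[L_1,{}_m\,x]\geqslant A_m$.
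\end{proof}

\begin{lemma}\label{powers}
If $y,z\in V_r$, then $z^{[p]}$ and $[y,{}_{p-1}\,z]$ lie in $V_{r+1}$.
\end{lemma}
\begin{proof}
The map $f(x)=x^{p^r}$ on $G$ has polynomial reduction in $L_{p^r}$, and the values of this reduction generate $V_r$. The polynomial map $g:V_r\to L_{p^{r+1}}/V_{r+1}$ given by $g(z)=z^{[p]}+V_{r+1}$ vanishes on those values. So $g=0$ by Lemma \ref{density}, which is the first claim. Consequently, for each $\lambda\in\F_p^\times$,
$$\sum_{i=1}^{p-1}\lambda^is_i(y,z)=(\lambda y+z)^{[p]}-(\lambda y)^{[p]}-z^{[p]}\in V_{r+1}.$$
The square matrix $(\lambda^i)_{\lambda,i}$ is invertible, so $s_1(y,z)\in V_{r+1}$, which is the second claim.
\end{proof}

\begin{lemma}\label{commutators_are_powers}
$\Gamma_{p^r}\leqslant V_r$ for all $r\geqslant 0$.
\end{lemma}
\begin{proof}
We have $\Gamma_1=L_1=V_0$. Suppose the claim holds for $r$, and let $x,y\in L_1$. Then $y'=[y,{}_{p^r-1}\,x]$ and $z=x^{[p^r]}$ lie in $V_r$. By Fact \ref{restricted} and Lemma \ref{powers},
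$$[y,{}_{p^{r+1}-1}\,x]=[y',{}_{p-1}\,z]\in V_{r+1}.$$
These elements span $\Gamma_{p^{r+1}}$ by Lemma \ref{engel}.
\end{proof}

\begin{theorem}\label{finite_exponent}
Let $H$ be a quotient of $G$ by an invariant normal subgroup, and suppose $H$ is nilpotent of finite exponent. Then the exponent of $H$ is a prime power $p^k$, and $\gamma_{p^r}(H)^{p^{k-r}}=1$ for each $r\leqslant k$. In particular $H$ has class at most $p^k-1$.
\end{theorem}
\begin{proof}
The group $H$ is the direct product of its Sylow subgroups, and the projections onto them are power maps. By Lemma \ref{connected}(3) at most one of these subgroups is non-trivial. So the exponent is some $p^k$, and $V_k=0$.

Modulo $D_{p^k+1}$, the group $D_{p^k}$ is generated by the elements $h^{p^{k-r}}$ with $r\leqslant k$ and $h\in\gamma_{p^r}(H)$. The image of such an $h$ in $L_{p^r}$ lies in $V_r$, by Lemma \ref{commutators_are_powers}. So the image of $h^{p^{k-r}}$ in $L_{p^k}$ lies in $V_k=0$, by Lemma \ref{powers}. Hence $L_{p^k}=0$, and Lemma \ref{gap} gives $D_{p^k}=1$, as required.
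\end{proof}

\section{Generically stable case}\label{gs section}
In this section \uline{assume that $G=G^{00}$ and that $q$ is generically stable}. We show that the lower central series of $G$ descends strictly until it reaches $1$; Section \ref{quotients section} then forces it to terminate. The main devices here are not new. Lemma \ref{coset} is essentially a lemma from an earlier version of \cite{stonestrom}, quoted in \cite{wagner}. Exchanging independent generics, reducing to a group with two conjugacy classes as in \cite{reineke}, and deriving a contradiction in a field all occur in \cite{wagner}.

\subsection{Conjugacy classes and cosets}
Call a type-definable subgroup $K\leqslant G$ `generically stable' if it carries a generically stable type $q_K$ fixed by left translation by $K$. By Lemma \ref{connected}, such subgroups are connected and form a chain.

\begin{lemma}\label{unique}
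If $K$ is generically stable, then $q_K$ is unique, $q_K$ is fixed by right translation by $K$, and $K$ is normal in $G$.
\end{lemma}
\begin{proof}
Let $s,s'$ be two such types and let $(a,b)\models(s\otimes s')|_M$. By Fact \ref{gs}(2), $a\models s|_{(M,b)}$ and $b\models s'|_{(M,a)}$. So $b^{-1}a\models s|_M$ and $a^{-1}b\models s'|_M$. As $M$ can be arbitrarily large, $s'=s^{-1}$. The case $s'=s$ gives $s=s^{-1}$, and the first two claims follow.

Now let $(g,h)\models q^{\otimes 2}|_M$. The connected groups $K^g$ and $K^h$ are comparable, and an automorphism exchanges them, so they are equal. Thus $hg^{-1}$ normalizes $K$. Since $hg^{-1}\models q|_M$, so does every realization of $q|_M$, and these generate $G$.
\end{proof}

\begin{lemma}\label{coset}
Every generically stable type $r$ on $G$ has the form $q_H\cdot b$, with $H$ a generically stable subgroup and $b\in G$.
\end{lemma}
\begin{proof}
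Let $H=\{h\in G:hr=r\}$. As $r$ is definable, $H$ is type-definable over $M$. Let $(b_i)_{i\in\omega}+(c_i)_{i\in\omega}$ be a Morley sequence of $r$ over $M$, and put $h=c_0b_0^{-1}$. By Fact \ref{all_but_one}, one of the two halves is indiscernible over $(M,h)$, so one of $b_0,c_0$ realizes $r|_{(M,h)}$. An automorphism over $M$ exchanging $b_0$ and $c_0$ sends $h$ to $h^{-1}$, so both of them do. Since $hb_0=c_0$, the types $hr$ and $r$ agree over $(M,h)$, and so $hr=r$ by Fact \ref{gs}(4). Thus $c_0\in Hb_0$. As $c_0\models r|_{(M,b_0)}$, the type $rb_0^{-1}$ is concentrated on $H$. It is generically stable and fixed by left translation by $H$.
\end{proof}

For $a\in G$, write $a^{q_K}$ for the pushforward of $q_K$ under $x\mapsto a^x$.

\begin{lemma}\label{class}
If $K$ is generically stable and $a\in G$, then $[a,K]$ is generically stable and $a^{q_K}=q_{[a,K]}\cdot a$.
\end{lemma}
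\begin{proof}
Write $a^{q_K}=q_H\cdot b$ as in Lemma \ref{coset}, with $a,b\in M$. Given $k\in K$, take $g\models q_K|_{(M,k)}$. Both $a^{kg}$ and $a^g$ lie in $Hb$, and $H$ is normal, so $Ha^k=Ha$. Hence $[a,K]\leqslant H$ and $Hb=Ha$, so that $a^{q_K}=q_H\cdot a$.

Conversely, given $h\in H$, take $c\models a^{q_K}|_{(M,h)}$. Then $hc$ and $c$ both realize $a^{q_K}|_M$, so $h=a^k(a^{k'})^{-1}$ for some $k,k'\in K$. Therefore $h^a=[a,k][a,k']^{-1}$, and $H=H^a\leqslant[a,K]$.
\end{proof}

In particular $[a,K]$ is normal in $G$, and it is the least normal subgroup modulo which $a$ centralizes $K$. So, for all $a,b\in G$,
\begin{equation}\label{ultrametric}
[a^{-1},K]=[a,K]=[a^b,K],\qquad [ab,K]\leqslant\max\{[a,K],[b,K]\},
\end{equation}
the maximum being taken in the chain of connected subgroups.

\begin{lemma}\label{generic_commutator}
If $J$ and $K$ are generically stable and $u\models q_J|_M$, then $[J,K]=[u,K]$. In particular $[J,K]$ is generically stable.
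\end{lemma}
\begin{proof}
If $w\models q_J|_{(M,u)}$, then $[u,K]$ and $[w,K]$ are comparable and are exchanged by an automorphism, so they are equal. Given another $u'\models q_J|_M$, we may take $w\models q_J|_{(M,u,u')}$, and so $[u',K]=[u,K]$. The realizations of $q_J|_M$ generate $J$, so (\ref{ultrametric}) gives the result.
\end{proof}

\subsection{The lower central series descends}
\begin{lemma}\label{transitive}
Suppose $J$ and $K$ are generically stable and $[J,K]=J\neq 1$. Then $J_0=\{u\in J:[u,K]\neq J\}$ is an invariant normal subgroup of $G$, the quotient $J/J_0$ is unbounded, and $K$ acts transitively on $J\setminus J_0$ by conjugation. Every normal subgroup of $G$ properly contained in $J$ lies in $J_0$.
\end{lemma}
\begin{proof}
By (\ref{ultrametric}), $J_0$ is a normal subgroup of $G$. It is proper in $J$ by Lemma \ref{generic_commutator}, so it has unbounded index by connectedness. If $u,u'\in J\setminus J_0$, then $u^{q_K}=q_J=(u')^{q_K}$ by Lemma \ref{class}, so $u$ and $u'$ have a common $K$-conjugate. The last claim is clear.
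\end{proof}

\begin{lemma}\label{not_perfect}
If $J\neq 1$ is generically stable, then $J'\neq J$.
\end{lemma}
\begin{proof}
Otherwise, by Lemma \ref{transitive} with $K=J$, there is an infinite quotient $Q$ of $J$ in which all non-identity elements are conjugate. Such a group is not abelian. Since $Q^n$ is an abelian normal subgroup, $Q^n=1$. So all non-identity elements have the same finite order $\ell$, which must be a prime, and is odd as $Q$ is not abelian. Take $x\neq 1$ and $g$ with $x^g=x^{-1}$. Then $x=x^{g^\ell}=x^{-1}$, a contradiction.
\end{proof}

\begin{proposition}\label{descends}
If $J\neq 1$ is generically stable, then $[J,G]\neq J$.
\end{proposition}
\begin{proof}
Suppose $[J,G]=J$, and let $J_0$ be given by Lemma \ref{transitive} with $K=G$. By Lemma \ref{not_perfect} we have $J'\leqslant J_0$, so $B=J/J_0$ is abelian. Fix $u\in J\setminus J_0$ and let $C\leqslant G$ be the stabilizer of $uJ_0\in B$. This is an invariant subgroup containing $J$.

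We claim that $G'\leqslant C$. If not, then $[u,G']\not\leqslant J_0$. The group $G'$ is generically stable, so $[u,G']$ is normal in $G$, and hence $[u,G']=J$. By Lemma \ref{class}, $u^{q_{G'}}=q_J=u^q$. So for every $g\models q|_M$ there is $k\in G'$ with $u^g=u^k$, whence $g\in CG'$. It follows that $G=CG'$. But $C\cap G'$ has bounded index in $C$ by Lemma \ref{connected}(2). So $G'$ has bounded index in $G$ and thus equals $G$, contradicting Lemma \ref{not_perfect}. This proves the claim.

Now $C$ is normal, so by transitivity it is the kernel of the action on $B$, and $G/C$ is abelian. Let $F$ be the ring of endomorphisms of $B$ generated by $G/C$. It is commutative and $B$ is a faithful simple $F$-module. So $F$ is a field, $B$ is one-dimensional over $F$, and $G/C=F^\times$.

Finally consider the abelian group $A=G^n$. If $J\leqslant A$, then $A\leqslant C$. Otherwise $A\cap J$ has bounded index in $A$, and $A\cap J\leqslant C$. In both cases $AC/C=(F^\times)^n$ is bounded. Hence $F$ is bounded, and so is $B$, contradicting Lemma \ref{transitive}.
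\end{proof}

\subsection{Nilpotence}
The second paragraph of the next proof follows Simonetta \cite{simonetta_nilpotent}; see also Section 5.3 of \cite{stonestrom}.

\begin{lemma}\label{derived_exponent}
$G'$ has finite exponent.
\end{lemma}
\begin{proof}
We first show that the conjugacy class of any $u\in G$ is the whole coset $Hu$, where $H=[u,G]$. We may assume $H\neq 1$. For $h\in H$ we have $[h,G]\leqslant[H,G]\subsetneq H$ by Proposition \ref{descends}. Applying (\ref{ultrametric}) to $hu$ and to $u=h^{-1}(hu)$ gives $[hu,G]=H$. So $(hu)^q=q_H\cdot u=u^q$ by Lemma \ref{class}, and $hu$ is conjugate to $u$.

By Lemma \ref{generic_commutator}, $G'=[a,G]$ for some $a$. So, by the previous paragraph, every $u\in G'$ has the form $[a,b]$. Modulo $[u,G]$ the element $u$ is central, and so $[a^n,b]\equiv u^n\equiv[a,b^n]$. By Fact \ref{basic}(3) we get $u^n\in[u,G]$, and hence $u^{n+1}=u^g$ for some $g\in G$. Since $g^n$ commutes with $u^n$, we have $u^n=u^{n(n+1)^n}$. So the order of $u$ divides $n((n+1)^n-1)$.
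\end{proof}

\begin{theorem}\label{gs_nilpotent}
$G$ is nilpotent.
\end{theorem}
\begin{proof}
Each $\gamma_i(G)$ is generically stable by Lemma \ref{generic_commutator}. So, by Proposition \ref{descends}, it suffices to find $i$ with $\gamma_i(G)=\gamma_{i+1}(G)$. If $i=3$ does not work, then $G$ has some finite exponent $m$, by Proposition \ref{class_3} and Lemma \ref{derived_exponent}. By Theorem \ref{finite_exponent} the group $G/\gamma_{m+1}(G)$ then has class less than $m$, so $i=m$ works.
\end{proof}

\section{General case}\label{general section}
We now \uline{drop the assumptions that $G=G^{00}$ and that $q$ is generically stable}, and prove Theorems 1 and 2.

\begin{theorem}\label{main}
$G^{00}$ is nilpotent, say of class $c$, and $G$ has a relatively definable subgroup of finite index which is nilpotent of class at most $c$. Moreover:
\begin{enumerate}
\item If $G$ has infinite exponent, then $c\leqslant 2$.
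\item If $G$ has finite exponent, then the exponent of $G^{00}$ is a prime power $p^k$, and $\gamma_{p^r}(G^{00})^{p^{k-r}}=1$ for each $r\leqslant k$. In particular $c\leqslant p^k-1$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $q$ is generically stable, then $G^{00}$ is nilpotent by Theorem \ref{gs_nilpotent}. Otherwise $q$ is distal, and $G^{00}$ is nilpotent-by-finite by Fact \ref{basic}(5). Its Fitting subgroup is then nilpotent and of finite index. Being characteristic it is invariant, so it equals $G^{00}$ by connectedness. Fact \ref{basic}(6) now gives the subgroup of finite index, and (2) is Theorem \ref{finite_exponent}.

For (1), suppose $c\geqslant 3$. By Proposition \ref{class_3} the abelianization of $G^{00}$ has finite exponent. Since $G^{00}$ is nilpotent, it has some finite exponent $m$ itself. If $G$ had infinite exponent, compactness would give an element $b\in G$ of infinite order. The powers $x_i=b^i$ satisfy $(x_i^{-1}x_j)^m\neq 1$ for $i\neq j$, and by compactness $G$ contains arbitrarily long sequences with the same property. Their terms lie in distinct cosets of $G^{00}$, which is impossible as $G^{00}$ has bounded index.
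\end{proof}

Torsion-free dp-minimal groups are abelian by \cite{stonestrom}. Up to finite index, a much weaker hypothesis suffices.

\begin{corollary}
If $G$ has only finitely many elements of order $p$ for each prime $p$, then $G$ is abelian-by-finite.
\end{corollary}
\begin{proof}
Suppose $G^{00}$ has class $c\geqslant 2$. Then some homomorphism $x\mapsto[x,a_2,\dots,a_c]$ from $G^{00}$ to its center is non-trivial, and so has infinite image by Lemma \ref{connected}(3). As in Proposition \ref{class_3} we have $[x,a_2]^n\in\gamma_3(G^{00})$, so this image has exponent dividing $n$. An infinite abelian group of finite exponent has infinitely many elements of some prime order.
\end{proof}

\section{Examples}\label{examples section}
In this section \uline{let $\mathfrak{C}$ be an algebraically closed, non-trivially valued field of residue characteristic $p>0$}, together with its imaginary sorts. Write $v$ for the valuation, $\OO$ for the valuation ring and $\mm$ for its maximal ideal. The theory is NIP and the field sort is dp-minimal \cite{dolich_goodrick_lippel}. Our examples are group laws on quotients $\OO/t\OO$. They are in the spirit of Simonetta's example \cite{simonetta_example}, and of the classical non-commutative formal group law $x+y+\eps x^py$ over $\F_p[\eps]/(\eps^2)$; see \cite{hazewinkel}.

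\subsection{Group laws on balls}
By a `polynomial' we now mean an ordinary polynomial over $\OO$, except that in characteristic $p$ we also allow $p$-power roots of the variables. Let $\eps,t\in\mm$ be non-zero with $t\in\eps\OO$, and put $R=\OO/t\OO$. Call a group law $*$ on $R$ `admissible' if $*$ and its inversion are induced by polynomials, and $x*y\equiv x+y$ modulo $\eps$ for all $x,y$.

\begin{lemma}\label{laws}
Let $*$ be admissible. Then $G=(\mm/t\OO,*)$ is an interpretable dp-minimal group with a distal f-generic type. Every finite-index subgroup of $G$ satisfies exactly the same group identities as $(R,*)$. In particular it has the same exponent, class and derived length.
\end{lemma}
\begin{proof}
Reduction $(R,*)\to(\OO/\eps\OO,+)$ is a homomorphism, so $G$ is a subgroup. It is dp-minimal, being a definable image of $\mm$. For $0<v(\delta)<v(\eps)$, the set $G_\delta=\delta\OO/t\OO$ is a subgroup of infinite index in $G$, and taking the residue of $x/\delta$ defines a homomorphism from $G_\delta$ onto the additive group of the residue field.

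The type $q$ of Fact \ref{basic} is not concentrated on any $G_\delta$, since otherwise $G^{00}\leqslant G_\delta$ by Lemma \ref{connected}(1). So the valuations along a Morley sequence of $q$ strictly decrease. Thus $q$ is not generically stable, and so it is distal.

Let $S\leqslant G$ have finite index and satisfy an identity $w=1$. The word $w$ is induced on $R$ by a polynomial $W=\sum_\alpha a_\alpha X^\alpha$. For $\delta$ as above, $S\cap G_\delta$ has infinite image in the residue field. So $W(\delta X)$ takes values in $t\OO$ whenever each variable ranges over a certain subset of $\OO$ with infinitely many residues. It follows that all coefficients of $W(\delta X)$ lie in $t\OO$: otherwise, dividing by a coefficient of least valuation and taking residues, we would get a non-zero polynomial vanishing on a product of infinite sets. Hence $v(a_\alpha)+|\alpha|v(\delta)\geqslant v(t)$ for all $\alpha$. Since $v(\delta)>0$ can be arbitrarily small, $v(a_\alpha)\geqslant v(t)$. So $w=1$ holds in $(R,*)$. The converse is trivial.
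\end{proof}

It therefore suffices to construct admissible laws with the required properties. Theorem 3 follows from Propositions \ref{prime}, \ref{four} and \ref{infinite}, and Theorem 4 from Proposition \ref{not_metabelian}.

\subsection{Sharpness}
\begin{proposition}\label{prime}
Suppose $\mathfrak{C}$ has characteristic $p$, and let $t=\eps^c$ with $1\leqslant c\leqslant p$. There is an admissible law of class exactly $c$, whose exponent is $p$ if $c<p$ and $p^2$ if $c=p$.
\end{proposition}
\begin{proof}
Since $\eps^p=0$ in $R$, the truncated exponential $E(a)=\sum_{i<p}a^i/i!$ satisfies $E(a+b)=E(a)E(b)$ for $a,b\in\eps R$. So $\chi(x)=E(\eps x^p)$ is a homomorphism $(R,+)\to(1+\eps R,\cdot)$, and it is trivial on $\eps R$. Define
$$x*y=x+\chi(x)y.$$
Then $x*y\equiv x+y$ modulo $\eps$, so $\chi(x*y)=\chi(x)\chi(y)$, and associativity follows. The identity is $0$ and the inverse of $x$ is $-\chi(-x)x$. So $*$ is admissible.

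The group commutator is
$$[x,y]=\chi(-x-y)\big((\chi(x)-1)y-(\chi(y)-1)x\big).$$
For $u\in\eps R$ this gives $[u,y]=(\chi(-y)-1)u$. By induction, for $m\geqslant 2$,
$$[x_1,\dots,x_m]\equiv(-1)^m\eps^{m-1}(x_1^px_2-x_1x_2^p)\,x_3^p\cdots x_m^p\pmod{\eps^m}.$$
The residue field is infinite, so the class is exactly $c$. The $p$-th power of $x$ in the group is
$$\big(1+\chi(x)+\dots+\chi(x)^{p-1}\big)x=(\chi(x)-1)^{p-1}x=\eps^{p-1}x^{p^2-p+1},$$
which gives the exponent.
\end{proof}

For the next two examples, recall that a nilpotent associative ring $(R,+,\circ)$ is a group under $x*y=x+y+x\circ y$, namely the group $1+R$ in its unital hull. If all products of $m+1$ elements vanish, then the group commutator $[x_1,\dots,x_m]$ equals the corresponding ring commutator.

\begin{proposition}\label{four}
Suppose $\mathfrak{C}$ has characteristic $2$, and let $t=\eps^5$. There is an admissible law of exponent $4$ and class $3$.
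\end{proposition}
\begin{proof}
Define a bi-additive product on $R$ by
$$x\circ y=\eps x^4y^8+\eps^2x^4y^2+\eps^3xy^{16}.$$
For $u\in\eps R$ we have $u\circ z=\eps^3uz^{16}$ and $x\circ u=\eps^2x^4u^2$. Hence
$$(x\circ y)\circ z=\eps^4x^4y^8z^{16}=x\circ(y\circ z),$$
and all products of four elements vanish. The resulting group law is admissible, has class at most $3$, and has exponent dividing $4$ since the characteristic is $2$. Finally
$$[x,y,z]=\eps^4\big(x^4y^8z^{16}+x^8y^4z^{16}+x^8y^{16}z^4+x^{16}y^8z^4\big)$$
is not identically zero. So the class is $3$, and the exponent is not $2$.
\end{proof}

The next example is just the classical law, placed in mixed characteristic.

\begin{proposition}\label{infinite}
Suppose $\mathfrak{C}$ has characteristic $0$. Choose $\eps\neq 0$ with $v(\eps)>mv(p)$ for all $m\in\omega$, and let $t=p\eps$. There is an admissible law of infinite exponent and class $2$.
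\end{proposition}
\begin{proof}
In $R$ we have $p\eps=\eps^2=0$. So $x\circ y=\eps x^py$ is bi-additive, and all products of three elements vanish. The resulting group law is admissible, with $[x,y]=\eps(x^py-xy^p)$, so it has class $2$. The element $1\in R$ has infinite order, as its image in $(\OO/\eps\OO,+)$ does.
\end{proof}

\subsection{A group that is not metabelian-by-finite}
We use the Lazard correspondence \cite{lazard}: on a Lie algebra over $\F_p$ of class $c<p$, the Baker--Campbell--Hausdorff formula defines a group of exponent dividing $p$, with inversion $x\mapsto-x$, in which every commutator of weight $c$ equals the corresponding Lie bracket.

\begin{proposition}\label{not_metabelian}
Suppose $\mathfrak{C}$ has characteristic $p\geqslant 5$, and let $t=\eps^\tau$ with $\tau=p+2+1/p+2/p^2$. There is an admissible law of exponent $p$ which is not metabelian.
\end{proposition}
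\begin{proof}
We measure valuations in units of $v(\eps)$, and write $x_i=x^{p^i}$ for $i\in\mathbb{Z}$. Put $a=\eps$, $b=\eps^{p+1}$ and $c=\eps^{p+2}$, and define an alternating bi-additive map on $\OO$ by
$$\{x,y\}=a(x_2y_1-x_1y_2)+b(x_{-1}y_1-x_1y_{-1})+c(x_{-1}y_{-2}-x_{-2}y_{-1}).$$
Its values lie in $\eps\OO$. We show that it makes $R$ a Lie algebra of class $4$ in which $\{\{x,y\},\{x',y'\}\}$ is not identically zero. The Lazard correspondence then gives the required law.

\emph{Nilpotence.} For $x,y\in\OO$ we have $v(\{x,y\})\geqslant\psi(v(x))$, where
$$\psi(s)=\min\{1+ps,\ p+1+s/p,\ p+2+s/p^2\}.$$
This function is increasing, with $\psi(0)=1$, $\psi(1)=p+1$, $\psi(p+1)>p+2$ and $\psi(p+2)=\tau$. Since $\tau>p+2$, the bracket is well defined on $R$. The same values show that all left-normed brackets of five elements vanish in $R$.

\emph{The Jacobi identity.} Fix $x,y,z\in\OO$. Let $|i,j,l|$ be the determinant with rows $(x_i,y_i,z_i)$, $(x_j,y_j,z_j)$, $(x_l,y_l,z_l)$. Summing over cyclic permutations of $x,y,z$, put
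$$S(m,l)=\sum_{\mathrm{cyc}}\{x,y\}_m\,z_l=a_m|m+2,m+1,l|+b_m|m-1,m+1,l|+c_m|m-1,m-2,l|.$$
Then
$$\sum_{\mathrm{cyc}}\{\{x,y\},z\}=aS(2,1)-aS(1,2)+bS(-1,1)-bS(1,-1)+cS(-1,-2)-cS(-2,-1).$$
The terms $aS(2,1)$ and $bS(1,-1)$ have valuations at least $1+p^2$ and $2p+1$, so they lie in $t\OO$. After discarding determinants with a repeated row, the other four are
\begin{align*}
aS(1,2)&=ac_1|0,-1,2|, & bS(-1,1)&=bb_{-1}|{-2},0,1|+bc_{-1}|{-2},-3,1|,\\
cS(-1,-2)&=ca_{-1}|1,0,-2|, & cS(-2,-1)&=cc_{-2}|{-3},-4,-1|.
\end{align*}
Here $v(ac_1)=(p+1)^2$, $v(bc_{-1})=p+2+2/p$ and $v(cc_{-2})=\tau$ are all at least $\tau$. The two remaining terms cancel, because $bb_{-1}=\eps^{p+2+1/p}=ca_{-1}$ and $|1,0,-2|=-|{-2},0,1|$. So the Jacobi identity holds in $R$.

\emph{The second derived algebra.} The residue of $\{x,1\}/\eps$ is that of $x^{p^2}-x^p$, which takes every value in the residue field. So there are brackets $\eps u=\{x,1\}$ and $\eps w=\{x',1\}$ such that the residues of $u$ and $w$ are linearly independent over $\F_p$. Then $u^pw-uw^p$ is a unit. In $\{\eps u,\eps w\}$, the first two terms have valuations at least $1+p+p^2$ and $2p+1+1/p$, so they lie in $t\OO$. The third term is
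$$c\,\eps^{1/p+1/p^2}(u^pw-uw^p)^{1/p^2},$$
of valuation $p+2+1/p+1/p^2<\tau$. Hence $\{\eps u,\eps w\}\neq 0$ in $R$.
\end{proof}

\end{document}
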